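# Small Sample Spaces of Probability One for Gaussian Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sample support set of a Gaussian process, relative to a collection of scaled reproducing kernel Hilbert spaces (RKHSs), consists of the functions that lie in exactly those spaces of the collection which contain the samples. Karvonen described this set for the collection of all scaled RKHSs and left its measurability open. That set has probability zero. We give a necessary and sufficient condition for the sample support set of an *arbitrary* collection to have probability one. For a large class of convex cones of weights we also compute the set and prove that it is measurable. For scalings that are monotone in a partial order, it has probability one precisely when the number of lower sets of size $k$ is at most exponential in $k$. An application proves the conjecture of Xu and Stein on scale estimation for the Gaussian kernel, for arbitrary design points.

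## 1. Introduction

Let $X\sim\mathcal{GP}(0,K)$ be a Gaussian process on $T$ and $(\phi_n)_{n=1}^\infty$ an orthonormal basis of its RKHS $H(K)$. We call a positive sequence $w$ an *admissible weight* if the scaled kernel
$$K_w(t,t')=\sum_{n=1}^\infty w_n^{-1}\phi_n(t)\phi_n(t')$$
is finite and continuous, and we write $H_w=H(K_w)$. Weights are the reciprocals of the scalings of Karvonen [8]. Under the assumptions of Section 1.4, the samples belong to $H_w$ with probability one if $w$ is summable and with probability zero otherwise.

Split a set $W$ of admissible weights into its summable part $W_1$ and its non-summable part $W_0$. Its *sample support set* is
$$S(W)=\bigcap_{w\in W_1}H_w\setminus\bigcup_{w\in W_0}H_w .$$
Equivalently, this is the intersection of all sets of probability one in the $\sigma$-algebra $\mathcal S(W)$ generated by the spaces $H_w$, $w\in W$ [8, Proposition 4.5]. The main theorem of [8] says that, if $W$ contains every admissible weight, then $S(W)$ consists of the functions $f=\sum_n f_n\phi_n$ with
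$$\liminf_{n\to\infty}f_n^2>0\quad\text{and}\quad\sup_{n\ge1}f_n^2<\infty. \tag{1.1}$$
However, the coefficients of $X$ are independent standard normal variables, so almost every sample violates both conditions. This leaves two questions:

- For which collections $W$ does $S(W)$ contain the samples?
- What is $S(W)$ for such collections?

### 1.1. Contributions

We answer the first question with no restriction on $W$. Below, $\gamma_1$ is Talagrand's functional for the supremum norm and $\#v$ is the size of the support of a sequence $v$.

**Main Result I (Theorem 4.6).** *Let $W$ be any set of admissible weights. Then $\mathbb P[X\in S(W)]=1$ if and only if both of the following hold.*

*(I) The set $W_1$ is a countable union of sets $B$ with $\gamma_1(B)<\infty$.*

*(II) There is a countable set $V$ of non-zero, non-negative, finitely supported sequences with*
$$\sum_{v\in V}\ \prod_{n\in\operatorname{supp}v}v_n^{-1/2}<\infty,$$
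*such that every $w\in W_0$ satisfies $w\ge\sum_{v\in V}c_vv$ for some $c_v\ge0$ with $\sum_{v\in V}c_v\,\#v=\infty$.*

*If either condition fails, $S(W)$ has no measurable subset of positive probability.*

The hardest part is the necessity of (II). It says that whenever the samples avoid a collection of scaled RKHSs simultaneously, a single application of the Borel–Cantelli lemma proves it.

For cones of weights, condition (II) becomes redundant and the second question has an explicit answer.

**Main Result II (Theorems 4.8 and 4.10).** *Let $W$ be the set of admissible weights in a weight cone generated by a set $B$ of probability vectors (Definition 4.7). Then $S(W)$ consists of the functions $f=\sum_nf_n\phi_n$ with*
$$\liminf_{p\in B,\ p\to0}\ \sum_np_nf_n^2>0\quad\text{and}\quad\sup_{p\in B}\sum_np_nf_n^2<\infty. \tag{1.2}$$
*This set is measurable. Its probability is one if $\gamma_1(B)<\infty$ and zero otherwise. For the weights that are non-increasing in a preorder with finite initial segments, the probability is one if and only if there is $C$ such that, for every $k$, at most $C^k$ lower sets have size $k$.*

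Taking the unit vectors for $B$ recovers (1.1). For monotone scalings, for which [8, Section 4.4] gives examples but no characterisation, we obtain the probability-one set
$$S_{\mathrm M}=\Big\{\sum_nf_n\phi_n\ :\ 0<\liminf_{N\to\infty}\frac1N\sum_{n\le N}f_n^2\le\limsup_{N\to\infty}\frac1N\sum_{n\le N}f_n^2<\infty\Big\}. \tag{1.3}$$
Section 6 shows that, for the Gaussian kernel, the averages in (1.3) determine the asymptotics of the maximum likelihood estimate of the scale. This proves the conjecture of Xu and Stein [21].

### 1.2. On Measurability

We equip $C(T)$ with the $\sigma$-algebra generated by the point evaluations, completed with respect to the law of $X$. A statement of the form "almost surely, for every $w$" refers to one null set that does not depend on $w$. An empty intersection of spaces means $C(T)$.

### 1.3. Notation and Terminology

Operations on sequences and inequalities between them are coordinatewise. For non-negative sequences, $\langle w,a\rangle=\sum_nw_na_n\in[0,\infty]$ and $|w|=\sum_nw_n$. We set $\ell^2(w)=\{c:\langle w,c^2\rangle<\infty\}$. A *probability vector* is a sequence $p\ge0$ with $|p|=1$. The first condition in (1.2) means that no sequence $p^k\in B$ tends to zero coordinatewise while $\sum_np^k_nf_n^2\to0$.

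For $B\subset\ell^2$ define
$$\gamma_1(B)=\inf\sup_{p\in B}\sum_{s\ge0}2^{s}\operatorname{diam}_{\ell^\infty}A_s(p),\qquad \gamma_2(B)=\inf\sup_{p\in B}\sum_{s\ge0}2^{s/2}\operatorname{diam}_{\ell^2}A_s(p).$$
The infima are over successively finer partitions $\mathcal A_s$ of $B$ with $\mathcal A_0=\{B\}$ and at most $2^{2^s}$ cells in $\mathcal A_s$. The cell that contains $p$ is $A_s(p)$. Both functionals are monotone in $B$.

### 1.4. Standing Assumptions

The domain $T$ is a separable metric space, $K$ is continuous, $H(K)$ is infinite-dimensional, and $X$ has continuous paths. In addition:

**(A1)** There is a summable admissible weight $w^\circ$.

**(A2)** If $w$ is admissible, $c\in\ell^2(w)$ and $\sum_nc_n\phi_n=0$ on $T$, then $c=0$.

Assumption (A1) is a hypothesis of the main theorem of [8]. Assumption (A2) is not stated there, but it is used in [8, Proposition 3.2]. Example 3.2 shows that both main results of [8] are false without it. It holds in all the examples of [8].

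## 2. Related Work

Driscoll [5] and Lukić and Beder [11] determined when a given RKHS contains the samples, and Karvonen and Sørensen [10] recently extended this to reproducing kernel Banach spaces. Steinwart constructed RKHSs that contain the samples from powers of kernels [16] and showed that for many processes no such RKHS of bounded functions exists [17]. These results treat one space at a time, so they give simultaneous statements only for collections that reduce to countable ones. We know of no earlier criterion for general collections. The set (1.3) is in the spirit of the exact Besov regularity results of Ciesielski, Kerkyacharian and Roynette [3].

Condition (I) is a fairly direct consequence of Talagrand's theorems on suprema of Gaussian and exponential processes [19, 20]. Covering theorems for suprema of positive processes are due to Park and Pham [13] and to Bednorz, Martynek and Meller [1, 2]. Condition (II) concerns an *infimum* of a positive process. Such infima were bounded for unweighted set systems by Frankston, Kahn, Narayanan and Park [7].

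Our main tool for (II), Lemma 4.4, is a variant of Pham's sharp selector theorem [14], with non-uniform probabilities and all sampling densities treated at once. Its proof uses the minimum fragment method of [1, 13, 14]. We recall a multiscale selector estimate also from [12], but have not been able to compare the statements. We therefore prove the lemma in full and claim no priority for it.

Xu and Stein [21] obtained the asymptotics of the scale estimate on a uniform grid for constant data, and a lower bound for linear data. Dette and Zhigljavsky [4] studied constant data with derivative observations. The recent paper [15] on length-scales names [21] as the only earlier work known to its authors on estimation for this kernel with deterministic data. Comparison with polynomial interpolation, which we use in Section 6, is a known device for the Gaussian kernel [9].

## 3. Scaled Reproducing Kernel Hilbert Spaces

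The following proposition, essentially from [8], reduces our questions to questions about sequences.

**Proposition 3.1.** *Let $w$ and $w'$ be admissible.*

*(i) Every sequence $w''\ge w$ is admissible.*

*(ii) The space $H_w$ consists of the functions $\sum_nc_n\phi_n$ with $c\in\ell^2(w)$, and the squared norm is $\langle w,c^2\rangle$. If $c\in\ell^2(w')$, then $\sum_nc_n\phi_n\in H_w$ if and only if $c\in\ell^2(w)$.*

*(iii) There are independent standard normal variables $\zeta_n$ such that, almost surely, $\zeta\in\ell^2(w^\circ)$ and $X=\sum_n\zeta_n\phi_n$ on $T$.*

*Proof.* Admissibility means that $t\mapsto(w_n^{-1/2}\phi_n(t))_n$ is a continuous map into $\ell^2$. This gives (i) and shows that $\min\{w,w'\}$ is admissible.

By the feature map description of an RKHS [18, Theorem 4.21], $H_w$ is the image of $\ell^2(w)$ under $c\mapsto\sum_nc_n\phi_n$, with the quotient norm. Applying (A2) to $\min\{w,w'\}$ shows that coefficients are unique, which proves (ii).

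The Karhunen–Loève expansion gives $X(t)=\sum_n\zeta_n\phi_n(t)$ almost surely for each $t$. Since $\mathbb E\langle w^\circ,\zeta^2\rangle<\infty$, the series is almost surely a continuous function. It agrees with $X$ on a countable dense set and hence everywhere. ∎

From now on $\xi_n=\zeta_n^2$. Almost surely, for every admissible $w$,
$$X\in H_w\iff\langle w,\xi\rangle<\infty. \tag{3.1}$$
The zero-one law for a single space follows from $\mathbb E\langle w,\xi\rangle=|w|$ and $\mathbb Ee^{-\langle w,\xi\rangle}=\prod_n(1+2w_n)^{-1/2}$.

Evaluating $\sum_nc_n\phi_n$ on a countable dense set is a continuous injection on $\ell^2(w^\circ)$. By the Lusin–Souslin theorem it maps Borel sets to Borel sets. Thus measurability and inner probability can be checked in terms of $\zeta$.

Assumption (A2) holds for Mercer bases on compact domains, because the series then converges uniformly and the basis is orthogonal in $L^2$. It holds for monomials times a fixed non-vanishing function on an interval, by uniqueness of power series. It cannot be omitted.

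**Example 3.2.** Let $T=\mathbb N^2$ with the discrete metric, and let $\phi_{i,n}=\mathbf 1_{\{(i,n)\}}-\mathbf 1_{\{(i,n-1)\}}$, the second term being absent for $n=1$. The value of $\sum c_{i,n}\phi_{i,n}$ at $(i,n)$ is $c_{i,n}-c_{i,n+1}$. This map is injective on $\ell^2$, so the $\phi_{i,n}$ form an orthonormal basis of the RKHS of $K=\sum\phi_{i,n}\otimes\phi_{i,n}$. Every weight is admissible, and all the stated assumptions of [8] hold.

The zero function equals $\sum\phi_{i,n}$ and so satisfies (1.1), although it lies in the null set $H(K)$. This contradicts [8, Theorem 4.8]. Next let $w_{i,1}=1$ and $w_{i,n}=2^{-i-n}$ for $n\ge2$. Then $|w|=\infty$, but $X=\sum(\zeta_{i,n}-\zeta_{i,1})\phi_{i,n}$ belongs to $H_w$ almost surely. This contradicts [8, Theorem 4.3].

## 4. Sample Path Properties

We treat summable and non-summable weights separately, combine the results, and then specialise to cones.

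### 4.1. Summable Weights

In the next theorem, an expected supremum over $B$ means the supremum of the expected maxima over finite subsets of $B$.

**Theorem 4.1 (Talagrand [19, 20]).** *Let $Y_n$ be independent with density $e^{-|y|}/2$. For every $B\subset\ell^2$, up to universal constant factors,*
$$\mathbb E\sup_{p\in B}\sum_np_n\zeta_n\asymp\gamma_2(B)\quad\text{and}\quad\mathbb E\sup_{p\in B}\sum_np_nY_n\asymp\gamma_2(B)+\gamma_1(B).$$

**Lemma 4.2.** *Let $B$ be a non-empty set of non-negative sequences that is bounded in $\ell^1$, and let $M=\sup_{p\in B}\langle p,\xi\rangle$. Then $M$ is almost surely finite if $\gamma_1(B)<\infty$ and almost surely infinite otherwise.*

*Proof.* We may assume that $|p|\le1$ on $B$. By Fatou's lemma, $M$ equals the supremum over a countable $\ell^1$-dense subset of $B$. The event $\{M<\infty\}$ is a tail event, and $\sqrt M$ is a seminorm of $\zeta$. By the theorems of Kolmogorov and Fernique, either $M=\infty$ almost surely or $\mathbb EM<\infty$.

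For finite $F\subset B$ put $m=\mathbb E\max_{p\in F}\langle p,\xi\rangle$ and $y=\mathbb E\max_{p\in F}\sum_np_nY_n$. If $\xi'$ is an independent copy of $\xi$, then $Z=(\xi+\xi')/2$ has standard exponential coordinates. Hence we may take $Y=Z-Z'$, with $Z'$ an independent copy of $Z$. Discarding $Z'$ gives $y\le m$, and Jensen's inequality in $Z'$ gives $y\ge m/2-1$.

The first bound and Theorem 4.1 yield $\gamma_1(B)\le C\,\mathbb EM$. Conversely, $\sum_np_n\zeta_n\le\langle p,\xi\rangle^{1/2}$, so $\gamma_2(F)\le C\sqrt m$. The second bound then yields $m\le2+C'(\sqrt m+\gamma_1(B))$. If $\gamma_1(B)<\infty$, this bounds $m$ uniformly in $F$, and so $\mathbb EM<\infty$. ∎

**Proposition 4.3.** *Condition (I) holds if and only if, almost surely, $\langle w,\xi\rangle<\infty$ for every $w\in W_1$.*

*Proof.* If (I) holds, intersect the sets in (I) with $\ell^1$-balls of integer radius and apply Lemma 4.2.

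Conversely, choose a compact set $\Gamma\subset[0,\infty)^{\mathbb N}$ with $\mathbb P[\xi\in\Gamma]>0$ on which $\langle w,\cdot\rangle$ is finite for every $w\in W_1$. Replace $\Gamma$ by the support of the restriction to $\Gamma$ of the law of $\xi$. Then $\Gamma$ has a countable base $(O_i)$ of relatively open sets of positive probability.

For $w\in W_1$, the closed sets $\{a\in\Gamma:\langle w,a\rangle\le k\}$, $k\in\mathbb N$, cover $\Gamma$. By Baire's theorem one of them contains some $O_i$. Thus $W_1$ is the union of the sets
$$B_{i,k}=\{w\in W_1:\ |w|\le k\text{ and }\langle w,\cdot\rangle\le k\text{ on }O_i\}.$$
Lemma 4.2 gives $\gamma_1(B_{i,k})<\infty$. ∎

### 4.2. A Covering Lemma

Throughout this subsection and the next, $L=2000$.

**Lemma 4.4.** *Let $\mathcal X$ be countable and let $q_x>0$ for $x\in\mathcal X$. Let $\tau(x)$ be independent $\mathbb N_0$-valued variables with $\mathbb P[\tau(x)\le s]=\min\{1,2^sq_x\}$ for $s\in\mathbb N_0$. Let $\Lambda$ be a countable set of finitely supported functions $\mathcal X\to[0,\infty)$. Suppose that, with probability at least $1/2$,*
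$$\sum_x\lambda(x)16^{\tau(x)}>L\sum_x\lambda(x)\quad\text{for every }\lambda\in\Lambda. \tag{4.1}$$
*Then there is a family $\mathcal G$ of non-empty finite subsets of $\mathcal X$ such that the support of every $\lambda\in\Lambda$ contains a member of $\mathcal G$ and*
$$\sum_{G\in\mathcal G}\prod_{x\in G}\frac{q_x}{L}\le1 .$$

*Proof.* We may assume that $\Lambda$ and $\mathcal X$ are finite. For the general case, exhaust $\Lambda$ by finite sets and take a subsequential pointwise limit of the indicator functions of the resulting families. The bound passes to the limit by Fatou's lemma. So does the covering property, since each support has finitely many subsets.

List the support of $\lambda$ in order of decreasing value, and set $k_\lambda(x)=\lceil\log_{64}r\rceil$ if $x$ is the $r$th point. Off the support set $k_\lambda(x)=\infty$. At most $64^k$ points have $k_\lambda(x)\le k$. For $m\in\mathbb Z$ and $y,z:\mathcal X\to\mathbb N_0\cup\{\infty\}$ define
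$$c_{\lambda,m}(x)=\max\{k_\lambda(x)-m,0\},\qquad\Delta(y,z)=\sum_x\ \sum_{s\in\mathbb N_0:\ z(x)\le s<y(x)}2^{-s}.$$
The function $c_{\lambda,m}$ is non-increasing in $m$. The function $\Delta$ satisfies the triangle inequality, and each $x$ contributes at most $2$ to it.

*Step 1: if (4.1) holds, every $\lambda$ has an $m$ with $\Delta(\tau,c_{\lambda,m})>64^m$.* Suppose that some $\lambda$ has none, and let $k,s\ge0$. A point with $k_\lambda(x)\le k$ and $\tau(x)>s$ contributes at least $2^{-s}$ to $\Delta(\tau,c_{\lambda,k-s})$. Hence there are at most $64^k32^{-s}$ such points. Since $16^{\tau(x)}=1+15\sum_{s<\tau(x)}16^s$,
$$\sum_{k_\lambda(x)\le k}16^{\tau(x)}\le64^k\Big(1+15\sum_{s\ge0}2^{-s}\Big)=31\cdot64^k .$$
For every $r$, the sum of $16^{\tau(x)}$ over the first $r$ points is therefore at most $31\cdot64\,r\le Lr$. Summation by parts contradicts (4.1).

*Step 2: a cover for each outcome.* Fix a value of $\tau$ that has positive probability and satisfies (4.1). Let $m_\lambda$ be the largest $m$ as in Step 1, and put
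$$z_\lambda=\min\{\tau,c_{\lambda,m_\lambda}\},\qquad G_\lambda=\{x:z_\lambda(x)<\tau(x)\}\subset\operatorname{supp}\lambda .$$
Then $G_\lambda$ has more than $64^{m_\lambda}/2$ elements. In particular it is non-empty.

Call $\lambda$ *extremal* if every $\lambda'$ with $m_{\lambda'}\le m_\lambda$ and $z_{\lambda'}\ge z_\lambda$ satisfies $(m_{\lambda'},z_{\lambda'})=(m_\lambda,z_\lambda)$. Let $\mathcal G(\tau)$ consist of the sets $G_\lambda$ for extremal $\lambda$. Because $\Lambda$ is finite and $z_{\lambda'}\ge z_\lambda$ implies $G_{\lambda'}\subset G_\lambda$, every support contains a member of $\mathcal G(\tau)$.

*Step 3: locating $G_\lambda$ without knowing $\tau$.* Given $m\in\mathbb Z$ and $z:\mathcal X\to\mathbb N_0$, consider those $\lambda$ for which $z\le c_{\lambda,m}$. If there are any, fix one, $\lambda^*$, that minimises
$$\Psi(\lambda)=\sup_{i>m}\big[\Delta(z,c_{\lambda,i})-64^i\big].$$
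Call $(m,z)$ *feasible* if $\lambda^*$ exists and $\Psi(\lambda^*)\le0$. In that case set $R(m,z)=\{x:z(x)=c_{\lambda^*,m}(x)\}$. None of this depends on $\tau$.

A point $x\in R(m,z)$ either has $k_{\lambda^*}(x)\le m$, or has $c_{\lambda^*,m+1}(x)=z(x)-1$. In the second case it contributes $2^{1-z(x)}$ to $\Delta(z,c_{\lambda^*,m+1})\le64^{m+1}$. Hence
$$\sum_{x\in R(m,z)}2^{1-z(x)}\le2\cdot64^m+64^{m+1}=66\cdot64^m. \tag{4.2}$$

Now let $\lambda$ be extremal for $\tau$, and let $(m,z)=(m_\lambda,z_\lambda)$. We claim that $(m,z)$ is feasible and that $G_\lambda\subset R(m,z)$. For $i>m$ we have $c_{\lambda,i}\le c_{\lambda,m}$, and so
$$\Delta(\tau,z)+\Delta(z,c_{\lambda,i})=\Delta(\tau,c_{\lambda,i})\le64^i .$$
Thus $\Psi(\lambda^*)\le\Psi(\lambda)\le-\Delta(\tau,z)$, which proves feasibility. By the triangle inequality, $\Delta(\tau,c_{\lambda^*,i})\le64^i$ for all $i>m$. Consequently $m_{\lambda^*}\le m$ and
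$$z_{\lambda^*}\ge\min\{\tau,c_{\lambda^*,m}\}\ge z.$$
Extremality forces $z=\min\{\tau,c_{\lambda^*,m}\}$, and the claim follows.

*Step 4: counting.* Suppose that $(m,z,G)$ equals $(m_\lambda,z_\lambda,G_\lambda)$ for some outcome and some extremal $\lambda$. For $x\in G$ the event $\tau(x)>z(x)$ has positive probability. Hence $2^{z(x)}q_x<1$, and $\mathbb P[\tau(x)=z(x)]\ge2^{z(x)-1}q_x$. Every outcome that produces $(m,z,G)$ agrees with $z$ off $G$. Therefore
$$\mathbb P[\tau\text{ produces }(m,z,G)]\prod_{x\in G}q_x\le\mathbb P[\tau=z]\prod_{x\in G}2^{1-z(x)} .$$
Sum over the sets $G\subset R(m,z)$ of size $j>64^m/2$ using (4.2), and then over $z$ and $m$. This gives
$$\mathbb E\Big[\mathbf 1_{(4.1)}\sum_{G\in\mathcal G(\tau)}\prod_{x\in G}\frac{q_x}L\Big]\le\sum_{j\ge1}\ \sum_{m:\,64^m<2j}\frac1{j!}\Big(\frac{66\cdot64^m}{L}\Big)^j\le2\sum_{j\ge1}\Big(\frac{132e}{L}\Big)^j<\frac12 .$$
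Since (4.1) has probability at least $1/2$, some $\mathcal G(\tau)$ satisfies the required bound. ∎

### 4.3. Non-Summable Weights and Arbitrary Collections

**Proposition 4.5.** *Condition (II) holds if and only if, almost surely, $\langle w,\xi\rangle=\infty$ for every $w\in W_0$.*

*Proof.* Suppose that (II) holds. Markov's inequality for $e^{-4\langle v,\xi\rangle}$ and the bound $e<\sqrt8$ give
$$\mathbb P\big[\langle v,\xi\rangle\le\#v/4\big]\le e^{\#v}\prod_{n\in\operatorname{supp}v}(1+8v_n)^{-1/2}\le\prod_{n\in\operatorname{supp}v}v_n^{-1/2}.$$
By the Borel–Cantelli lemma and the positivity of the $\xi_n$, the infimum of $\langle v,\xi\rangle/\#v$ over $V$ is almost surely positive. On that event, $\langle w,\xi\rangle\ge\sum_vc_v\langle v,\xi\rangle=\infty$ for every $w\in W_0$.

For the converse, choose a compact set $\Gamma\subset[0,\infty)^{\mathbb N}$ with $\mathbb P[\xi\in\Gamma]\ge3/4$ on which $\langle w,\cdot\rangle$ is infinite for every $w\in W_0$. Let $U$ be the set of finitely supported, non-negative, rational sequences $u$ with $\langle u,\cdot\rangle>1$ on $\Gamma$. Then
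$$\text{for every }w\in W_0\text{ and }\varepsilon>0\text{ there is }u\in U\text{ with }u\le\varepsilon w. \tag{4.3}$$
Indeed, the open sets $\{\langle u,\cdot\rangle>1\}$, for finitely supported rational $u$ with $0\le u\le\varepsilon w$, cover $\Gamma$. Take the coordinatewise maximum over a finite subcover.

*Step 1: discretisation.* By the Box–Muller representation we may write
$$\xi_n=2Z_n\sin^2(\pi\theta_n/2)\le5Z_n\theta_n^2,$$
where the $Z_n$ are standard exponential, the $\theta_n$ are uniform on $[0,1]$, and all are independent. If $\langle u,\theta^2\rangle\le1/20$ for some $u\in U$, then $\mathbb P[\xi\in\Gamma\mid\theta]\le1/4$ by Markov's inequality. Hence, with probability at least $1/2$, we have $\langle u,\theta^2\rangle>1/20$ for all $u\in U$.

Let $\mathcal X=\mathbb N\times\mathbb Z$ and $q_{(n,j)}=2^{-j}$, and let $\tau$ be as in Lemma 4.4. The variables $\eta_n=\inf_j4^{-j}16^{\tau(n,j)}$ are independent, and for $y>0$
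$$\mathbb P[\eta_n<y]\le\sum_{s\ge0}\ \sum_{j:\,2^{-j}<4^{-s}\sqrt y}2^s2^{-j}\le4\sqrt y .$$
Thus $16\eta_n$ stochastically dominates $\theta_n^2$. With probability at least $1/2$, therefore,
$$\langle u,\eta\rangle>1/320\quad\text{for all }u\in U. \tag{4.4}$$

*Step 2: construction of $V$.* Put $\delta=1/(320L)$. For each $u\in U$ and each choice of integers $(j_n)_{n\in\operatorname{supp}u}$ with $\sum_nu_n4^{-j_n}\le\delta$, define $\lambda(n,j_n)=u_n4^{-j_n}$, and let $\lambda$ vanish elsewhere. Let $\Lambda$ be the set of these functions. On the event (4.4),
$$\sum_x\lambda(x)16^{\tau(x)}\ge\langle u,\eta\rangle>L\delta\ge L\sum_x\lambda(x).$$
So Lemma 4.4 supplies a family $\mathcal G$. Discard the members that lie in no support. Each remaining $G$ contains at most one pair $(n,j)$ for each $n$.

Define $v^G_n=L^24^j$ if $(n,j)\in G$, and $v^G_n=0$ if there is no such $j$. Let $V=\{v^G:G\in\mathcal G\}$. The bound in Lemma 4.4 says exactly that $\sum_{v\in V}\prod_{n\in\operatorname{supp}v}v_n^{-1/2}\le1$.

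*Step 3: duality.* Fix $u\in U$ with support $F$, and put $\delta'=\delta/(4L^2)$. Let $V_F$ consist of the members of $V$ supported in $F$. We claim that
$$a\in[0,\infty)^F\text{ and }\langle u,a\rangle<\delta'\quad\Longrightarrow\quad\langle v,a\rangle<\#v\text{ for some }v\in V_F. \tag{4.5}$$
To see this, choose $j_n$ with $L^2a_n<4^{-j_n}\le4L^2a_n$ when $a_n>0$. When $a_n=0$, take $j_n$ so large that $\sum_nu_n4^{-j_n}\le\delta$. The set $\{(n,j_n):n\in F\}$ contains some $G\in\mathcal G$, and $v_n^Ga_n<1$ for every $n\in F$. This proves (4.5).

Let $Q\subset\mathbb R^F$ consist of the vectors that dominate a convex combination of the $v/\#v$, $v\in V_F$. This set is convex and upward closed, and it is non-empty by (4.5) with $a=0$. If $u/\delta'$ were outside its closure, separation and normalisation would give $a\ge0$ with
$$\langle u,a\rangle/\delta'<\inf_{y\in Q}\langle y,a\rangle=1,$$
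contrary to (4.5). Since $u$ is positive on $F$, it follows that $2u/\delta'\in Q$. Thus every $u\in U$ dominates a non-negative combination $\sum_vc_vv$ with $\sum_vc_v\,\#v=\delta'/2$.

Finally, given $w\in W_0$, use (4.3) to choose $u^i\in U$ with $u^i\le2^{-i}w$ for $i\ge1$. Then $w\ge\sum_iu^i$, and adding the corresponding combinations proves (II). ∎

**Theorem 4.6.** *Let $W$ be any set of admissible weights. If (I) and (II) hold, then $\mathbb P[X\in S(W)]=1$. Otherwise $S(W)$ has no measurable subset of positive probability.*

*Proof.* Let $A$ be the set of sequences $a\ge0$ such that $\langle w,a\rangle$ is finite for all $w\in W_1$ and infinite for all $w\in W_0$. By (3.1), the events $\{X\in S(W)\}$ and $\{\xi\in A\}$ agree outside a null set. By Propositions 4.3 and 4.5, they have probability one if and only if (I) and (II) hold.

If $A$ has positive inner probability, it contains a compact set of positive probability. The sequences that differ from a member of this compact set in finitely many coordinates form a $\sigma$-compact tail set contained in $A$. By Kolmogorov's law this set has probability one, so (I) and (II) hold. ∎

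Condition (II) is a real restriction. Let $\beta_n\ge1$ and $W=\{w^\circ+\beta\mathbf 1_I:I\subset\mathbb N\text{ infinite}\}$, so that (I) is vacuous. Here $X\in S(W)$ means that $\liminf_n\beta_n\xi_n>0$, which holds almost surely exactly when $\sum_n\beta_n^{-1/2}<\infty$.

### 4.4. Sample Support Sets for Cones

Adding two weights corresponds to intersecting their spaces, and taking their minimum corresponds to adding the spaces.

**Definition 4.7 (Weight cone).** A *weight cone* is a convex cone $\mathcal C$ that is closed in $[0,\infty)^{\mathbb N}$ under coordinatewise convergence and contains a summable admissible weight, which we take as $w^\circ$. A set $B\subset\mathcal C$ of probability vectors *generates* $\mathcal C$ if each $w\in\mathcal C$ is the coordinatewise limit of finite non-negative combinations $w^k$ of members of $B$ with $w^k\le w$.

Every weight cone that is closed under minima is generated by its probability vectors, as one sees by taking $w^k=\min\{w,kw^\circ\}$.

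**Theorem 4.8.** *Let $B$ generate a weight cone $\mathcal C$, and let $W$ be the set of admissible weights in $\mathcal C$.*

*(a) The set $S(W)$ consists precisely of the functions $\sum_nf_n\phi_n$ that satisfy (1.2).*

*(b) If $\gamma_1(B)=\infty$, then $S(W)$ has probability zero. If $\gamma_1(B)<\infty$, then it has probability one, and almost surely there is $C<\infty$ such that*
$$C^{-1}|w|\le\|X\|_{H_w}^2\le C|w|\quad\text{for every }w\in W_1 .$$

*(c) Suppose that $W_0\ne\emptyset$. For every $H\in\mathcal S(W)$ of probability one there is $F\in\mathcal S(W)$ of probability one with $S(W)\subsetneq F\subsetneq H$.*

*Proof.* (a) Write $a_n=f_n^2$. Condition (1.2) is equivalent to the existence of $N\in\mathbb N$ such that
$$\langle w,a\rangle\le N|w|\quad\text{and}\quad\langle w,a\rangle+\sum_{n\le N}w_n\ge|w|/N \tag{4.6}$$
for all $w\in B$. These inequalities pass to non-negative combinations. By Fatou's lemma and $w^k\le w$, they then pass to every $w\in\mathcal C$. Hence $\langle w,a\rangle$ is finite exactly when $|w|$ is, and Proposition 3.1 gives $f\in S(W)$.

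Conversely, let $f\in S(W)$. Then $f\in H_{w^\circ}$, so $f$ has coefficients with $\langle w^\circ,a\rangle<\infty$. If the supremum in (1.2) is infinite, choose $p^k\in B$ with $\langle p^k,a\rangle\ge2^k$. Then $w=w^\circ+\sum_k2^{-k}p^k$ lies in $W_1$ and $f\notin H_w$, a contradiction.

If the lower limit in (1.2) is zero, choose $p^k\in B$ with $\langle p^k,a\rangle+\sum_{n\le k}p^k_n\le2^{-k}$. The series $w=w^\circ+\sum_kp^k$ converges coordinatewise. It lies in $W_0$ and $f\in H_w$, again a contradiction.

(b) If $\gamma_1(B)=\infty$, the claim follows from (a) and Lemma 4.2. Suppose that $\gamma_1(B)<\infty$, so that $\sup_{p\in B}\langle p,\xi\rangle$ is almost surely finite. We obtain a lower bound by exchanging small and large values of the $\xi_n$.

Let $\rho$ be the decreasing involution of $(0,\infty)$ that maps the $t$-quantile of $\xi_1$ to its $(1-t)$-quantile. The sequence $\rho(\xi)$ has the same law as $\xi$, so $M'=\sup_{p\in B}\langle p,\rho(\xi)\rangle$ is almost surely finite. By Markov's inequality, every $p\in B$ gives mass at least $1/2$ to the set
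$$\{n:\rho(\xi_n)\le2M'\}=\{n:\xi_n\ge\rho(2M')\}.$$
Hence $\inf_{p\in B}\langle p,\xi\rangle\ge\rho(2M')/2>0$, and $X\in S(W)$ by (a). The two bounds extend from $B$ to $\mathcal C$ in the same way as (4.6).

(c) The set $H$ belongs to the $\sigma$-algebra generated by countably many spaces $H_{w^i}$. The set $S(\{w^1,w^2,\dots\})$ is an atom of this $\sigma$-algebra and has probability one, so $H$ contains it.

Let $u$ be a summable combination, with positive coefficients, of $w^\circ$ and the summable $w^i$. Choose $a_n\ge1$ with $a_n\to\infty$ and $\langle u,a\rangle<\infty$. Then $f=\sum_n\sqrt{a_n}\phi_n$ lies in the atom, and hence in $H$.

Take $w\in W_0$ with approximants $\tilde w^k\le w$ as in Definition 4.7. Since $|\tilde w^k|\to\infty$ and $a_n\to\infty$, we have $\langle\tilde w^k,a\rangle/|\tilde w^k|\to\infty$. Thus $\sup_{p\in B}\langle p,a\rangle=\infty$, and the construction in (a) gives $w'\in W_1$ with $f\notin H_{w'}$. The set $F=H\cap H_{w'}$ has probability one and satisfies $S(W)\subset F\subsetneq H$. Applying the same argument to $F$ shows that $S(W)\ne F$. ∎

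For $\mathcal C=[0,\infty)^{\mathbb N}$, generated by the unit vectors, parts (a) and (c) give the two halves of Main Result II of [8].

### 4.5. On Monotone Weights

When $B$ consists of uniform distributions, the criterion reduces to counting.

**Lemma 4.9.** *Let $\mathcal D$ be a family of non-empty finite subsets of $\mathbb N$, of which $\nu_k\le\infty$ have size $k$. Let $B=\{\mathbf 1_D/|D|:D\in\mathcal D\}$. Then $\gamma_1(B)<\infty$ if and only if $\sup_k\nu_k^{1/k}<\infty$.*

*Proof.* Distinct sets of size $k$ give vectors at $\ell^\infty$-distance $1/k$. If $\nu_k>2^{2^s}$, two of them share a cell of $\mathcal A_s$, so $\gamma_1(B)\ge2^s/k$. Hence $\gamma_1(B)\ge(\log_2\nu_k)/(2k)$ whenever $\nu_k>2$.

Conversely, $\mathbb Ee^{\xi_1/4}=\sqrt2$ gives $\mathbb P[\sum_{n\in D}\xi_n>Ck]\le(\sqrt2e^{-C/4})^k$ for $|D|=k$. If $\nu_k$ grows at most exponentially, these probabilities are summable over $\mathcal D$ for large $C$. The Borel–Cantelli lemma and Lemma 4.2 then give $\gamma_1(B)<\infty$. ∎

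Let $\preccurlyeq$ be a preorder on $\mathbb N$ in which every initial segment $\{m:m\preccurlyeq n\}$ is finite. A *lower set* is a set that contains the initial segment of each of its elements.

**Theorem 4.10.** *Let $W$ be the set of admissible weights with $w_m\ge w_n$ whenever $m\preccurlyeq n$, and suppose that $W_1\ne\emptyset$. Let $\nu_k$ be the number of lower sets of size $k$. If $\sup_k\nu_k^{1/k}=\infty$, then $S(W)$ has probability zero. Otherwise $S(W)$ has probability one and consists of the functions $\sum_nf_n\phi_n$ with*
$$0<\liminf_{|D|\to\infty}\frac1{|D|}\sum_{n\in D}f_n^2\le\limsup_{|D|\to\infty}\frac1{|D|}\sum_{n\in D}f_n^2<\infty,$$
*where $D$ ranges over the finite lower sets.*

*Proof.* The non-negative sequences that are non-increasing for $\preccurlyeq$ form a weight cone. Let $D_k$ be the union of the initial segments of $1,\dots,k$. If $w$ is in the cone, the level sets $\{w\mathbf 1_{D_k}>t\}$, $t\ge0$, are finite lower sets. So $w\mathbf 1_{D_k}$ is a finite non-negative combination of indicators of such sets, and it increases to $w$. Thus the uniform distributions on the non-empty finite lower sets generate the cone.

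Now apply Theorem 4.8 and Lemma 4.9. When every $\nu_k$ is finite, $\mathbf 1_D/|D|\to0$ is equivalent to $|D|\to\infty$, and the supremum in (1.2) is finite exactly when the upper limit is. ∎

## 5. Examples

### 5.1. Ordered Bases

Assume in each case that some summable admissible weight is monotone. For the trivial order $\nu_1=\infty$, which is the situation of (1.1). For the usual order $\nu_k=1$, and we obtain the set $S_{\mathrm M}$ in (1.3).

Tensor product bases carry the coordinatewise order on $\mathbb N_0^d$, and wavelet bases carry the order of a dyadic tree. In both cases a lower set of size $k$ is a connected set that contains the root of a graph with degrees at most some $r$. It is therefore the trace of a walk of $2(k-1)$ steps from the root. Hence $\nu_k\le r^{2k}$, and the sample support set has probability one.

### 5.2. Isotropic Kernels on Spheres

Partition the indices into blocks of sizes $b_1\le b_2\le\cdots$ and consider the weights that are constant on each block, assuming that one of them is summable and admissible. The uniform distributions on the blocks generate this cone. By Theorem 4.8 and Lemma 4.9, its sample support set has probability one if and only if $b_j\ge c\log j$ for some $c>0$. This is the scale of the Erdős–Rényi law [6].

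Now let $K$ be a continuous isotropic kernel on the sphere $\mathbb S^d$. Suppose that it has eigenvalue $\lambda_j>0$ on the space of spherical harmonics of degree $j$, which has dimension $b_j$ and projection $P_j$. Assume that $\sum_jb_j\sqrt{\lambda_j}<\infty$, so that the weight equal to $\sqrt{\lambda_j}$ on the $j$th block is summable and admissible.

The admissible block weights give *all* continuous isotropic kernels with positive eigenvalues. The sample support set of this collection consists of the continuous functions with
$$\|P_jf\|_{L^2}^2\asymp b_j\lambda_j\quad\text{as }j\to\infty.$$
It has probability zero on the circle, where $b_j\le2$. It has probability one for every $d\ge2$, where $b_j\ge2j+1$.

## 6. Application to Maximum Likelihood Estimation

Let $T$ be a non-degenerate compact interval and $K(t,t')=\exp(-(t-t')^2/(2\ell^2))$. We use the orthonormal basis
$$\phi_n(t)=\frac{t^n}{\ell^n\sqrt{n!}}\,e^{-t^2/(2\ell^2)},\qquad n\ge0,$$
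for which $w_n^\circ=(n+1)^{-2}$ is admissible. For each $N$ choose any $N$ distinct points $t_i\in T$. The designs need not be nested or dense. Under the model $\mathcal{GP}(0,\sigma^2K)$, the maximum likelihood estimate of $\sigma^2$ from the values $\mathsf f_N=(f(t_i))_{i=1}^N$ is
$$\hat\sigma_{f,N}^2=\frac1N\,\mathsf f_N^{\mathsf T}\mathsf K_N^{-1}\mathsf f_N,\qquad\mathsf K_N=(K(t_i,t_j))_{i,j=1}^N .$$

**Theorem 6.1.** *Let $f=\sum_nf_n\phi_n$ have polynomially bounded coefficients and let $0<\varepsilon<1$. As $N\to\infty$, uniformly over the designs,*
$$\Big(\sum_{n\le(1-\varepsilon)N}f_n^2\Big)^{1/2}-o(1)\le\sqrt N\,\hat\sigma_{f,N}\le\Big(\sum_{n\le(1+\varepsilon)N}f_n^2\Big)^{1/2}+o(1).$$

*Proof.* Rescale so that $\ell=1$ and $T\subset[-b,b]$. Let $\mathcal F$ be the Hilbert space of entire functions with orthonormal basis $e_n(t)=t^n/\sqrt{n!}$, and let $g=\sum_nf_ne_n$, an entire function. Multiplication by $e^{-t^2/2}$ is an isometry from $\mathcal F$ onto $H(K)$. Hence $\sqrt N\hat\sigma_{f,N}=\|h\|$, where $h=\sum_nh_ne_n$ is the element of $\mathcal F$ of least norm that agrees with $g$ at the design points.

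Let $\Pi$ denote interpolation at these points by polynomials of degree less than $N$. For $m<N\le n$, let $\pi_{mn}$ be the coefficient of $e_m$ in $\Pi e_n$. In Newton's formula for $\Pi t^n$, the divided difference of order $k$ is at most $\binom nkb^{n-k}$ in absolute value. The coefficient of $t^m$ in $\prod_{i\le k}(t-t_i)$ is at most $\binom kmb^{k-m}$ in absolute value. Since $\sum_k\binom nk\binom km=\binom nm2^{n-m}$,
$$|\pi_{mn}|\le\sqrt{\frac{m!}{n!}}\binom nm(2b)^{n-m}\le\frac{(2b\sqrt n)^{n-m}}{(n-m)!}\le\exp\big(2eb\sqrt n-(n-m)\big).$$
It follows that, for all $\kappa,r>0$ and uniformly over the designs,
$$\sum_{n\ge N}\ \sum_{m<N,\ m\le(1-\kappa)n}n^r|\pi_{mn}|\to0. \tag{6.1}$$

The function
$$\sum_{n\le(1+\varepsilon)N}f_ne_n+\sum_{n>(1+\varepsilon)N}f_n\Pi e_n$$
agrees with $g$ at the design points. By (6.1) with $\kappa=\varepsilon/(1+\varepsilon)$, its second term has norm $o(1)$. This proves the upper bound.

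In particular, $|h_n|\le\|h\|\le Cn^r$ for $n\ge N$, with $C$ and $r$ independent of $N$ and of the design. Because $\Pi(g-h)=0$ and $\Pi e_m=e_m$ for $m<N$,
$$f_m-h_m=-\sum_{n\ge N}(f_n-h_n)\pi_{mn}\qquad(m<N).$$
By (6.1) with $\kappa=\varepsilon$, we have $\sum_{m\le(1-\varepsilon)N}|f_m-h_m|\to0$. This proves the lower bound. ∎

**Corollary 6.2.** *The following hold for every sequence of designs.*

*(a) A function $f$ with polynomially bounded coefficients belongs to $S_{\mathrm M}$ if and only if*
$$0<\liminf_{N\to\infty}\hat\sigma_{f,N}\le\limsup_{N\to\infty}\hat\sigma_{f,N}<\infty.$$

*(b) If $f(t)=t^p$ with $p\in\mathbb N_0$, then*
$$\hat\sigma^2_{f,N}\sim\frac{\ell^{2p}}{\sqrt{2\pi}\,(p+1/2)}\,N^{p-1/2}.$$

*Proof.* Part (a) follows from Theorem 6.1 and (1.3). For (b), expand $t^pe^{t^2/(2\ell^2)}$ as in [8, Section 6]. The only non-zero coefficients are $f_{2n+p}$, $n\ge0$, and
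$$f_{2n+p}^2=\ell^{2p}\frac{(2n+p)!}{4^n(n!)^2}\sim\frac{2^p\ell^{2p}}{\sqrt\pi}\,n^{p-1/2}.$$
Therefore
$$\sum_{m\le N}f_m^2\sim\frac{2^p\ell^{2p}}{\sqrt\pi}\cdot\frac{(N/2)^{p+1/2}}{p+1/2}=\frac{\ell^{2p}N^{p+1/2}}{\sqrt{2\pi}\,(p+1/2)} .$$
Apply Theorem 6.1 and let $\varepsilon\to0$. ∎

For the uniform grid on $[0,1]$, part (b) is the conjecture of Xu and Stein [21], with their original constant. The alternative constant proposed in a footnote of [8] is too large by the factor $2^{p+1/2}$. It corresponds to keeping $N$ non-zero terms of the expansion instead of the terms of degree at most $N$.

## References

[1] Bednorz, W., Martynek, R. and Meller, R. The suprema of selector processes with the application to positive infinitely divisible processes. arXiv:2212.14636.

[2] Bednorz, W., Martynek, R. and Meller, R. Small cover approach to the suprema of positive canonical processes. arXiv:2401.14045.

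[3] Ciesielski, Z., Kerkyacharian, G. and Roynette, B. (1993). Quelques espaces fonctionnels associés à des processus gaussiens. *Studia Math.*, 107:171–204.

[4] Dette, H. and Zhigljavsky, A. (2021). Reproducing kernel Hilbert spaces, polynomials, and the classical moment problem. *SIAM/ASA J. Uncertain. Quantif.*, 9:1589–1614.

[5] Driscoll, M. F. (1973). The reproducing kernel Hilbert space structure of the sample paths of a Gaussian process. *Z. Wahrsch. Verw. Gebiete*, 26:309–316.

[6] Erdős, P. and Rényi, A. (1970). On a new law of large numbers. *J. Analyse Math.*, 23:103–111.

[7] Frankston, K., Kahn, J., Narayanan, B. and Park, J. (2021). Thresholds versus fractional expectation-thresholds. *Ann. of Math.*, 194:475–495.

[8] Karvonen, T. (2023). Small sample spaces for Gaussian processes. *Bernoulli*, 29(2). arXiv:2103.03169.

[9] Karvonen, T. and Oates, C. J. Why not to use the Gaussian kernel. arXiv:2608.26974.

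[10] Karvonen, T. and Sørensen, R. K. H. Gaussian processes with sample paths in reproducing kernel Banach spaces. arXiv:2605.28106.

[11] Lukić, M. N. and Beder, J. H. (2001). Stochastic processes with sample paths in reproducing kernel Hilbert spaces. *Trans. Amer. Math. Soc.*, 353:3945–3969.

[12] OpenAI (2026). Preprint on the equivalence of integral and fractional expectation thresholds (cited from memory).

[13] Park, J. and Pham, H. T. (2024). On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. *Ann. of Math.*, 199. arXiv:2204.10309.

[14] Pham, H. T. A sharp version of Talagrand's selector process conjecture, with applications to rounding fractional covers and Bernoulli Sudakov minoration. arXiv:2412.03540.

[15] Pramanick, S. and Karvonen, T. Lengthscale estimation for the Gaussian kernel and deterministic response functions. arXiv:2611.13930.

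[16] Steinwart, I. (2019). Convergence types and rates in generic Karhunen–Loève expansions with applications to sample path properties. *Potential Anal.*, 51:361–395.

[17] Steinwart, I. When does a Gaussian process have its paths in a reproducing kernel Hilbert space? arXiv:2407.11898.

[18] Steinwart, I. and Christmann, A. (2008). *Support Vector Machines*. Springer.

[19] Talagrand, M. (1994). The supremum of some canonical processes. *Amer. J. Math.*, 116:283–325.

[20] Talagrand, M. (2014). *Upper and Lower Bounds for Stochastic Processes*, Chapters 2 and 10. Springer.

[21] Xu, W. and Stein, M. L. (2017). Maximum likelihood estimation for a smooth Gaussian random field model. *SIAM/ASA J. Uncertain. Quantif.*, 5:138–175.
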